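\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{open}{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\DY}{\mathcal{D}_Y}
\newcommand{\DN}{\mathcal{D}_N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Nearly optimal non-adaptive bounds and stronger adaptive bounds\\ for testing convexity over hypergrids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of queries needed to test whether a function $f\colon[n]^d\to\R$ is convex. Belovs, Blais, and Bommireddi proved lower bounds of $\Omega((n/d)^{d/2})$ for non-adaptive testers and $\Omega(d\log n)$ for adaptive ones. We strengthen both.
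\begin{enumerate}
\item For every fixed $d\ge2$ and fixed $\eps\le\frac1{13d}$, the non-adaptive query complexity lies between $\Omega(n^{d-1+\frac1{d+9}})$ and $O(n^{d-1+\frac2{d+2}})$. In particular, the $O(n^{d-1})$ upper bound for local properties does not extend to convexity, even in the plane.
\item For every fixed $\eps<1$, the exponent of $n$ in the non-adaptive query complexity is $(1-o(1))d$ as $d$ grows.
\item For every fixed $\eps<1$, \emph{adaptive} testers need $2^{\Omega(\sqrt d)}$ queries when $n\ge d$, and $2^{\Omega(d^{1/4})}$ queries for every $n\ge3$.
\end{enumerate}
All the lower bounds allow two-sided error.
\end{abstract}

\section{Introduction}

A function $f\colon X\to\R$ on a set $X\subseteq\R^d$ is \emph{convex} if
\[
f(z)\le\sum_i\lambda_if(x_i)
\]
whenever $z\in X$ is a convex combination $\sum_i\lambda_ix_i$ of points of $X$. A set $\{z,x_1,\dots,x_k\}$ on which this inequality fails is a \emph{violation}. Our domain is the hypergrid $[n]^d$, where $[n]=\{0,\dots,n-1\}$. A function on it is \emph{$\eps$-far from convex} if it differs from every convex function on at least $\eps n^d$ points.

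An \emph{$\eps$-tester} is a randomized algorithm that queries values of $f$, accepts convex functions with probability at least $2/3$, and rejects $\eps$-far functions with probability at least $2/3$. It is \emph{non-adaptive} if its queries do not depend on the answers, and it has \emph{one-sided error} if it never rejects a convex function.

Parnas, Ron, and Rubinfeld~\cite{PRR} gave a tester for the line and asked about higher dimensions. Blais, Raskhodnikova, and Yaroslavtsev~\cite{BRY} proved logarithmic non-adaptive lower bounds. Belovs, Blais, and Bommireddi~\cite{BBB} settled the case $d=1$ and proved the best published lower bounds that we know of for $d\ge2$. We improve those bounds, first for non-adaptive and then for adaptive testers.

\subsection{Non-adaptive testers}

Theorem 1.6 of~\cite{BBB} states that non-adaptive testers need $\Omega((n/d)^{d/2})$ queries, which for fixed $d$ is the square root of the size of the domain. We show that the correct exponent is about twice as large.

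\begin{thm}\label{thm:na}
Fix $d\ge2$ and $\eps\le\frac1{13d}$. Every non-adaptive $\eps$-tester for convexity over $[n]^d$ makes $\Omega\big(n^{d-1+\frac1{d+9}}\big)$ queries, where the implied constant depends only on $d$.
\end{thm}

Theorem~\ref{thm:nak} below gives the dependence on $d$ explicitly. A standard sampling argument, of the kind used for monotonicity in~\cite{FLNRRS}, nearly matches this bound.

\begin{prop}\label{prop:sample}
Convexity over $[n]^d$ has a non-adaptive $\eps$-tester with one-sided error that makes $O\big(\eps^{-\frac1{d+2}}\,n^{d-1+\frac2{d+2}}\big)$ queries.
\end{prop}

Thus the exponent of $n$ is $d-1+\Theta(1/d)$. In the plane, the complexity is between $n^{12/11}$ and $n^{3/2}$.

These bounds correct a point in the literature. Ben-Eliezer~\cite{BE} showed that, for fixed $d\ge2$ and $\eps$, every property defined by forbidden consecutive patterns of bounded size can be tested with $O(n^{d-1})$ non-adaptive queries. This covers several notions of discrete convexity. It is quoted in~\cite{BBB} for the notion studied here, with the conclusion that $\Theta(n)$ is the answer for $d=2$. This notion is not local, however, and Theorem~\ref{thm:na} shows that the $O(n^{d-1})$ bound fails for it in every dimension $d\ge2$.

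In Theorem~\ref{thm:na} the proximity parameter shrinks with the dimension. We can remove this restriction at the price of a weaker error term in the exponent.

\begin{thm}\label{thm:naeps}
For all $\eps<1$ and $\gamma>0$ and every sufficiently large fixed $d$, every non-adaptive $\eps$-tester for convexity over $[n]^d$ makes $\Omega(n^{(1-\gamma)d})$ queries.
\end{thm}

\subsection{Adaptive testers}

For adaptive testers, the lower bound of~\cite{BBB} is $\Omega(d\log n)$. Open Problem 2 of that paper asks whether $2^{\Omega(d)}$ queries are necessary, and notes that a tester with complexity polynomial in $d$ had not been excluded. We exclude such a tester on every hypergrid with $n\ge3$. (For $n=2$ all functions are convex.)

\begin{thm}\label{thm:ad}
For every $\eps<1$ there is a $c>0$ such that, for all $n\ge3$ and all sufficiently large $d$, every $\eps$-tester for convexity over $[n]^d$ makes at least
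\[
2^{\,c\,\min\{\sqrt d,\ (nd)^{1/4}\}}
\]
queries.
\end{thm}

The closest result is the recent $2^{\Omega(\sqrt d)}$ lower bound of Palit and Yoshida~\cite{PY} for testing submodularity over $\{0,1\}^d$, which nearly matches the tester of Seshadhri and Vondr\'ak~\cite{SV}. In their hard functions the violations are rare, and each one forces many changes. This cannot happen for convexity, because every convex partial function has a convex extension. We therefore have to hide a family of disjoint violations that covers a constant fraction of the domain. For convex \emph{sets}, lower bounds are known in Gaussian space~\cite{CDNSW} and on the ternary cube~\cite{BBH}.

No bound of the form $2^{\Omega(d)}$ can hold for all $n\ge3$. The tester of Black, Blais, and Harms~\cite{BBH} for sets also works for functions.

\begin{prop}\label{prop:ternary}
For fixed $\eps>0$, convexity over $[3]^d$ has a non-adaptive $\eps$-tester with one-sided error that makes $2^{O(\sqrt d\log d)}$ queries.
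\end{prop}

\subsection{Discussion and open problems}

Our bounds fall short of a complete answer in two places.

\begin{open}
What is the exact exponent of $n$ for non-adaptive testers?
\end{open}

The proof of Theorem~\ref{thm:na} hides simplices of dimension $d-1$, while Proposition~\ref{prop:sample} allows for simplices of dimension $d$. To hide the latter, one would need a good bound on the number of different shapes of lattice simplices of bounded volume that a set of queries can contain.

\begin{open}
Do adaptive testers need $2^{\Omega(d)}$ queries when $n$ is polynomial in $d$?
\end{open}

This is the remaining part of the question in~\cite{BBB}, and we do not settle it. Our construction uses $\Theta(b)$ blocks of $b$ coordinates each to obtain a bound of $2^{\Omega(b)}$, so it stops at $2^{\Omega(\sqrt d)}$.

\subsection{Organization}

Section~\ref{sec:facts} collects the tools shared by all the proofs, and Section~\ref{sec:alg} gives the two algorithms. Theorems~\ref{thm:na} and~\ref{thm:naeps} are proved in Section~\ref{sec:na}, and Theorem~\ref{thm:ad} in Section~\ref{sec:ad}.

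\section{Basic facts about convexity}\label{sec:facts}

The following facts are standard; see~\cite[Section 2]{BBB}.

\begin{fact}\label{fact:basic}
Let $X\subseteq\R^d$ be finite. Every convex function on $X$ extends to a convex function on $\R^d$. Every non-convex function on $X$ has a violation with at most $d+2$ points.
\end{fact}

We build convex functions in layers of rapidly decreasing size.

\begin{lem}\label{lem:stack}
Let $X\subseteq\R^d$ be finite and let $g_0,\dots,g_s\colon X\to\R$. Suppose that for every $x\in X$ there are affine functions $\ell_0,\dots,\ell_s$ with $\ell_i(x)=g_i(x)$ such that, for every $x'\in X$, the first non-zero term of the sequence $(g_i(x')-\ell_i(x'))_{i=0}^s$, if there is one, is positive. Then $f=\sum_i\delta^ig_i$ is convex for all sufficiently small $\delta>0$.
\end{lem}

\begin{proof}
Since $X$ is finite, for small $\delta$ and every $x$ the affine function $\ell=\sum_i\delta^i\ell_i$ satisfies $\ell\le f$ on $X$ and $\ell(x)=f(x)$. So $f$ is a maximum of affine functions.
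\end{proof}

Our distributions will have finite support, so one value of $\delta$ serves for all the functions in a distribution.

The first layer always comes from the next lemma. For $k\ge2$, let $e_1,\dots,e_{k-1}$ be the unit vectors of $\Z^{k-1}$, and put
\[
e_k=-(e_1+\dots+e_{k-1}),\qquad P=\{0,e_1,\dots,e_k\}.
\]
Thus $P$ consists of the vertices of a simplex and their average. Let $m_2=3$, and let $m_k=6k+1$ for $k\ge3$.

\begin{lem}\label{lem:pack}
There is a homomorphism $\lambda\colon\Z^{k-1}\to\Z_{m_k}$ with the following property. Fix any residue $\nu$, and call $c$ a \emph{centre} if $\lambda(c)=\nu$. Then the sets $c+P$, for centres $c$, are pairwise disjoint. Moreover, there is a function $\Phi\colon\Z^{k-1}\to\R$ such that for every $x$ some affine function $\ell\le\Phi$ equals $\Phi$ exactly on $x+P$ if $x$ is a centre, and exactly on $\{x\}$ otherwise.
\end{lem}

\begin{proof}
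We choose distinct non-zero residues $\lambda_i=\lambda(e_i)$ with sum zero. For $k=2$ take $1$ and $-1$. For $k\ge3$ take them from $\{1,\dots,3k\}$, which is possible because the sums of $k$-element subsets fill an interval of $2k^2+1\ge m_k$ integers. The sets $c+P$ are then disjoint, and $\lambda_i+\lambda_{i'}=0$ holds only if $e_{i'}=-e_i$.

Let $A(y)=\sum_{1\le i<i'\le k}(y_i-y_{i'})^2$, with the convention $y_k=0$. If $y\ne0$, the largest entry of $(y_1,\dots,y_k)$ occurs $a$ times for some $1\le a\le k-1$. Hence $A(y)\ge a(k-a)\ge k-1$, and $A(y)=k-1$ exactly when $y=\pm e_i$ for some $i$.

Let $\chi$ equal $1$ on the centres, $-1$ on the points $c+e_i$, and $0$ elsewhere. Put $\Phi=A+\frac{k-1}2\chi$ and $\ell(y)=\Phi(x)+\ip{\nabla A(x)}{y-x}$. Then
\[
\Phi(y)-\ell(y)=A(y-x)-\tfrac{k-1}2\big(\chi(x)-\chi(y)\big).
\]
For $y\ne x$ this is non-negative. It vanishes exactly when $\chi(x)=1$, $\chi(y)=-1$ and $y-x=\pm e_i$ for some $i$. By the choice of the $\lambda_i$, this means that $x$ is a centre and $y\in x+P$.
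\end{proof}

To reach large values of $\eps$ we take products.

\begin{lem}\label{lem:prod}
For all $k\ge2$ and $\gamma>0$ there is a $j_0$ such that the following holds for $j\ge j_0$. For each $i\le j$, let $P_i$ be a set of $k+1$ points, one of which is the average of the others. Suppose that the value of $f_i\colon P_i\to\R$ at this point exceeds the average of its other values. Then every convex function agrees with $\sum_if_i(x_i)$ on less than a $\gamma$ fraction of $P_1\times\dots\times P_j$.
\end{lem}

\begin{proof}
Identify each $P_i$ with $[k+1]$ so that $0$ is the average point. A \emph{combinatorial line} in $[k+1]^j$ is obtained by fixing some of the coordinates, but not all, and letting the others run through $[k+1]$ together. Every combinatorial line is a violation. The density Hales--Jewett theorem~\cite{FK} states that, for $j\ge j_0(k,\gamma)$, every subset of $[k+1]^j$ of density at least $\gamma$ contains a combinatorial line.
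\end{proof}

Finally, we use Yao's principle in the following form.

\begin{lem}\label{lem:yao}
Suppose that every $f\sim\DY$ is convex and that $f\sim\DN$ is $\eps$-far from convex with probability at least $0.9$. If, for every deterministic $q$-query algorithm, the acceptance probabilities on $\DY$ and $\DN$ differ by at most $0.2$, then there is no $q$-query $\eps$-tester. The same holds with both the algorithms and the testers required to be non-adaptive.
\end{lem}

\begin{proof}
A tester accepts $\DY$ with probability at least $2/3$ and $\DN$ with probability at most $0.4$. Some fixing of its randomness preserves this gap.
\end{proof}

\section{Algorithms}\label{sec:alg}

Both testers reject exactly when the queried points contain a violation.

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
Let $N=n^d$, and let $f$ be $\eps$-far from convex. Take a maximal family of disjoint violations with at most $d+2$ points each. By Fact~\ref{fact:basic}, $f$ agrees with a convex function outside their union, so the family has at least $\eps N/(d+2)$ members.

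Sample each point independently with probability $p=\min\{1,(2(d+2)/\eps N)^{1/(d+2)}\}$. The sample contains a member of the family with probability at least $1-e^{-2}$. We query the sample unless it has more than $10pN$ points, which happens with probability at most $0.1$. Finally, $pN\le2\eps^{-1/(d+2)}N^{1-1/(d+2)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ternary}]
Work over $\{0,\pm1\}^d$. Let $W$ be the set of points whose number of non-zero coordinates is within $\Delta=\sqrt{d\ln(4/\eps)}$ of $2d/3$. By Hoeffding's inequality, $W$ misses at most an $\eps/2$ fraction of the cube. For $x\in W$, let $U(x)$ be the set of points of $W$ that agree with $x$ on the support of $x$. Then $|U(x)|\le(2d+1)^{2\Delta}$, and a convex combination of points of $W$ that equals $x$ uses only points of $U(x)$.

Hence $f$ is convex on the set of those $x\in W$ for which $U(x)$ contains no violation. If $f$ is $\eps$-far, then by Fact~\ref{fact:basic} at least an $\eps/2$ fraction of the cube consists of points $x\in W$ for which $U(x)$ contains one. The tester samples $O(1/\eps)$ points and queries $U(x)$ for those that lie in $W$.
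\end{proof}

\section{Lower bounds for non-adaptive testers}\label{sec:na}

\subsection{Overview of the proof}

The construction of~\cite{BBB} hides one lattice direction, and the tester has to query two points that differ in this direction. We hide $k-1$ directions. They define a thin lattice simplex, and we pack the grid with its translates. Each translate is a face of a convex function, and we decide whether to break convexity by moving the value at its centre up or down. Random values at the vertices conceal this move unless the tester queries all $k+1$ points.

It remains to bound the number of simplices, up to translation, that a set of $q$ points can contain together with their centres. The trivial bound $q^k$ gives $n^{d-1}$ when $k=d$. To go further we use the linear relation between the vertices and the centre, which turns the question into a sums-differences problem.

We will prove the following statement. Let
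\[
\theta_k=\frac{k-1}{k-\frac1{k+4}}=1-\frac{k+3}{k^2+4k-1}.
\]

\begin{thm}\label{thm:nak}
Let $2\le k\le d$, $n\ge400d^2k$ and $\eps\le\frac1{2m_k}$. Every non-adaptive $\eps$-tester for convexity over $[n]^d$ makes more than $\frac1{30}\lfloor\frac n{4dk}\rfloor^{\theta_kd}$ queries.
\end{thm}

Theorem~\ref{thm:na} is the case $k=d$, because $2m_d\le13d$ and
\[
\theta_dd=d-1+\frac{d-1}{d^2+4d-1}\ge d-1+\frac1{d+9}.
\]
The case $k=2$ gives the exponent $6d/11$ for all $\eps\le1/6$.

\subsection{Preliminaries}

A system of vectors in $\Z^d$ is \emph{primitive} if it extends to a basis of $\Z^d$. Equivalently, it is linearly independent modulo every prime. The limiting probability that a random system is primitive was computed by Elizalde and Woods~\cite{EW}, and explicit estimates appear in~\cite{CFLW}. We prove the crude bound that we need by a standard sieve.

\begin{lem}\label{lem:prim}
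Let $1\le r\le d-1$ and $R\ge100d$. Then $r$ independent uniform vectors from $[R]^d$ form a primitive system with probability at least $3^{-r}$.
\end{lem}

\begin{proof}
Fix a primitive system $v_1,\dots,v_i$ in $[R]^d$ with $0\le i\le d-2$, and draw $v$ from $[R]^d$. Call a prime $p$ \emph{bad} if $v$ lies in the span of the system modulo $p$. It suffices to show that a bad prime exists with probability at most $2/3$.

The span has codimension at least two, so $p$ is bad with probability at most $(\lceil R/p\rceil/R)^2$. The primes $p\le R$ therefore contribute at most $\sum_pp^{-2}+(2\ln R+1)/R<0.52$.

For the larger primes, fix a non-zero $i\times i$ minor $\Delta$ of the system (with $\Delta=1$ if $i=0$) and two coordinates $a,a'$ that it does not use. Let $M$ and $M'$ be the minors of $(v_1,\dots,v_i,v)$ obtained by adding the coordinate $a$ or $a'$, respectively. A bad prime divides both. The minor $M$ does not involve the entry $v(a')$. The coefficient of $v(a)$ in $M$ and that of $v(a')$ in $M'$ are $\pm\Delta$. All these minors have absolute value at most $(dR)^d\le R^{2d}$, so a non-zero one has at most $2d$ prime factors above $R$.

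The prime factors of $\Delta$ above $R$ contribute at most $2d/R^2$, and $M=0$ has probability at most $1/R$. If $M\ne0$, each prime $p>R$ that divides $M$ but not $\Delta$ divides $M'$ with probability at most $1/R$ over the choice of $v(a')$. These three contributions total at most $2d/R^2+1/R+2d/R<0.03$.
\end{proof}

The main lemma counts the shapes that a set of queries can contain. For $k=2$ it follows from a theorem of Katz and Tao~\cite{KT}: if $A,B,C$ are subsets of an abelian group of size at most $q$, and $G\subseteq A\times B$ satisfies $a+b\in C$ for all $(a,b)\in G$, then $a-b$ takes at most $q^{11/6}$ values on $G$. For larger $k$ we use the entropic form of Ruzsa's triangle argument; see~\cite{Tao} for this method.

\begin{lem}\label{lem:shapes}
Let $k\ge2$ and let $Q\subseteq\Z^d$ have at most $q$ points. Let $S$ be the set of tuples $(v_1,\dots,v_k)$ with sum zero such that $\{c,c+v_1,\dots,c+v_k\}\subseteq Q$ for some $c$. Then $|S|\le q^{\,k-\frac1{k+4}}$.
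\end{lem}

\begin{proof}
For $k=2$, apply the theorem of Katz and Tao to the pairs $(c+v_1,c-v_1)$. Their sums lie in $\{2c:c\in Q\}$ and their differences are $2v_1$.

Let $k\ge3$, and assume that $S$ is non-empty. For each $v\in S$ choose a witness $c(v)$, making the same choice for all permutations of $v$. Draw $v$ uniformly from $S$ and put $X_i=c(v)+v_i$. The variables $X_1,\dots,X_k$ are exchangeable. With $h=\log q$, each $X_i$ has entropy at most $h$, and so does $X_1+\dots+X_k=kc(v)$. Define
\[
\kappa_t=th-H(X_1,\dots,X_t)\ge0,\qquad s_t=H(X_1+\dots+X_t)-h,\qquad\kappa=\kappa_k.
\]
Note that $s_1=-\kappa_1$. The differences $X_i-X_1$ determine $v$, which in turn determines all the $X_i$. Hence
\begin{equation}\label{eq:total}
\log|S|=kh-\kappa\le(k-1)\,H(X_1-X_2).
\end{equation}

We first bound the partial sums. Let $1\le t<k$ and $W=(X_{t+1},\dots,X_k)$. Given $W$, the partial sum $X_1+\dots+X_t$ is a translate of the full sum. So
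\begin{equation}\label{eq:partial}
s_t\le I(X_1,\dots,X_t;W)=\kappa-\kappa_t-\kappa_{k-t}\le\kappa-\kappa_t.
\end{equation}

Now let $1\le t\le k-2$ and $Y=X_3+\dots+X_{t+2}$. Each of the pairs $(X_1,X_2)$ and $(X_1+Y,X_2+Y)$ determines $X_1-X_2$, and together they determine $(X_1,X_2,Y)$. Submodularity of entropy gives
\[
H(X_1-X_2)\le H(X_1+Y)+H(X_2+Y)-H(Y\mid X_1,X_2).
\]
Also $I(Y;X_1,X_2)\le I(X_3,\dots,X_{t+2};X_1,X_2)\le\kappa_{t+2}-\kappa_t$. Therefore
\[
H(X_1-X_2)-h\le s_{t+1}+(s_{t+1}-s_t)+(\kappa_{t+2}-\kappa_t).
\]
Sum this over $t$. The two brackets telescope, and~\eqref{eq:partial} gives
\[
(k-2)\big(H(X_1-X_2)-h\big)\le(k-2)\kappa+(s_{k-1}+\kappa_1)+(\kappa+\kappa_{k-1}-\kappa_1-\kappa_2)\le k\kappa.
\]
Substituting in~\eqref{eq:total}, we get $h\le\frac{k^2-2}{k-2}\kappa\le(k+4)\kappa$. Hence $\log|S|=kh-\kappa\le(k-\frac1{k+4})h$.
\end{proof}

\subsection{Constructions}

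Fix $k\ge2$ and $j\ge1$ with $r=j(k-1)\le d-1$, a number $R\ge100d$, and a query budget $q$. Theorem~\ref{thm:nak} uses only the case $j=1$.

Draw a uniformly random primitive system of $r$ vectors from $[R]^d$, arranged in $j$ groups $v^i_1,\dots,v^i_{k-1}$. Extend it to a basis of $\Z^d$ by some fixed rule. In this basis, write points as $(\rho^1,\dots,\rho^j,z)$ with $\rho^i\in\Z^{k-1}$ and $z\in\Z^{d-r}$.

Apply Lemma~\ref{lem:pack} to the $i$th component, with a residue $\nu_i$ that we choose later as a function of the basis. This gives a function $\Phi_i$ and a partition of $\Z^{k-1}$ into \emph{simplices} $c+P$ and single points. A \emph{cell} is a product of $j$ such parts, one for each component, with a single value of $z$.

In the original coordinates, two points of a cell differ by at most $jkR$ in each coordinate. Call a grid point \emph{inner} if all its coordinates lie in $[jkR,\,n-jkR)$. The cell of an inner point is contained in $[n]^d$, and at least a $1-2djkR/n$ fraction of the grid is inner.

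For each cell $C$ and each component $i$ in which $C$ is a simplex $c+P$, define an independent \emph{mask} $\zeta_{C,i}\colon c+P\to\R$. Its values at the $k$ vertices are independent and uniform in $[20jq]$. Its value at $c$ is their average minus $1/k$ in $\DY$, and their average plus $1/k$ in $\DN$. In both distributions, $f=g_0+\delta g_1$, where
\[
g_0=\sum_i\Phi_i(\rho^i)+\|z\|^2,\qquad g_1=\sum_i\zeta_{C,i}(\rho^i)\quad\text{on the cell $C$}.
\]
The last sum runs over the components in which $C$ is a simplex.

\begin{clm}
For small $\delta$, every $f\sim\DY$ is convex.
\end{clm}

\begin{proof}
Let $x$ be a point in a cell $C$. Adding the affine functions of Lemma~\ref{lem:pack} to the tangent plane of $\|z\|^2$ gives an affine function $\ell_0\le g_0$. It touches $g_0$ at $x$, and only at points of $C$. Each mask is convex in $\DY$, so $g_1$ is convex on $C$. Hence some affine $\ell_1$ satisfies $\ell_1\le g_1$ on $C$ with equality at $x$. Now apply Lemma~\ref{lem:stack}.
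\end{proof}

Fix a set $Q$ of at most $q$ queries. Call the basis \emph{exposed} if there are a cell $C$ and a component $i$ in which $C$ is a simplex such that $Q\cap C$ projects onto all $k+1$ points of that simplex.

\begin{clm}\label{clm:hidden}
For a basis that is not exposed, the distributions of $f|_Q$ under $\DY$ and $\DN$ are at total variation distance at most $0.1$.
\end{clm}

\begin{proof}
The answers depend on at most $jq$ independent masks, and each mask is evaluated on a proper subset of its simplex. If this subset omits the centre, its values have the same distribution in both cases. Otherwise it omits a vertex, and shifting the value at that vertex by $2$ turns one case into the other. Each mask thus contributes at most $2/(20jq)$ to the distance.
\end{proof}

By Lemma~\ref{lem:yao}, it now suffices to show that $f\sim\DN$ is $\eps$-far and that, for every $Q$, the basis is exposed with probability at most $0.1$.

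\subsection{Proof of Theorem~\ref{thm:nak}}

Take $j=1$ and $R=\lfloor n/4dk\rfloor\ge100d$. At least half of the grid is inner. Choose $\nu_1$ so that at least a $1/m_k$ fraction of the inner points have a centre as their component $\rho^1$. Since $\Phi_1$ is affine on every simplex, the cells of these points are disjoint violations of every $f\sim\DN$. So $f$ is $\frac1{2m_k}$-far from convex.

Put $v^1_k=-(v^1_1+\dots+v^1_{k-1})$. If the basis is exposed, then $(v^1_1,\dots,v^1_k)$ belongs to the set $S$ of Lemma~\ref{lem:shapes}. By Lemmas~\ref{lem:prim} and~\ref{lem:shapes}, this has probability at most
\[
\frac{3^{k-1}q^{\,k-\frac1{k+4}}}{R^{d(k-1)}}=\Big(\frac{3q^{1/\theta_k}}{R^d}\Big)^{k-1}.
\]
This is at most $0.1$ when $q\le R^{\theta_kd}/30$. \qed

\subsection{Proof of Theorem~\ref{thm:naeps}}

Fix $k\ge\max\{2,1/\gamma\}$ and put $\gamma'=(1-\eps)/3$. Let $j_0$ be given by Lemma~\ref{lem:prod} for $k$ and $\gamma'$. Choose $j$ so that a binomial variable with parameters $j$ and $1/6$ is below $j_0$ with probability at most $\gamma'$. Let $d>j(k-1)$ and $R=\lfloor\gamma'n/2djk\rfloor$, with $n$ large. All but a $\gamma'$ fraction of the grid is inner.

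If the residues $\nu_i$ are chosen at random, the components of a fixed point lie in simplices independently, each with probability $(k+1)/m_k\ge1/6$. So for some choice of the residues, all but a $2\gamma'$ fraction of the grid is covered by cells that lie in the grid and have at least $j_0$ simplex components. By Lemma~\ref{lem:prod}, a convex function agrees with $f\sim\DN$ on less than a $\gamma'$ fraction of each such cell. Hence $f$ is $\eps$-far from convex.

Suppose that the basis is exposed in component $i$. Then there are $x_0,\dots,x_{k-1}\in Q$ such that, for each $1\le l\le k-1$, the difference $x_l-x_0$ equals $v^i_l$ plus a combination of the vectors in the other groups. The coefficients from each other group form a vector in $P-P$. So the number of choices for $i$ and all the coefficients is a constant $B=B(j,k)$.

Once these choices, the points $x_l$, and the other groups are fixed, the $i$th group is determined. By Lemma~\ref{lem:prim}, the basis is exposed with probability at most $3^rBq^kR^{-d(k-1)}$. This is at most $0.1$ unless $q=\Omega(n^{(1-1/k)d})$. \qed

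\section{Lower bound for adaptive testers}\label{sec:ad}

\subsection{Overview of the proof}

An adaptive tester can learn a hidden basis from the values of the function. We therefore give different points different hidden steps. Each violation consists of a centre and three partners, whose positions are determined by a random step $\alpha$.

Since the violation is tight up to a tiny error, the step has to minimize a cost of the form $\eta(y+\alpha)-\ip p\alpha$, where $\eta$ is a random function and $y$ is the address of the centre. The tester can read the slope $p$, so $p$ must leave many candidates for $\alpha$. At the same time, the violations must cover a constant fraction of the domain. So the minimizer $y+\alpha$ must be a typical point, and cannot be one where $\eta$ is unusually small.

We meet both demands by taking $\eta$ to be a sum of random bits, one for each block of coordinates. We choose $\alpha$ first, uniformly at random. The slope then freezes the blocks whose bit at $y+\alpha$ is $1$, and lets the other blocks vary together through $2^b$ candidates. With high probability, only the true step makes all the varying bits $0$.

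Two later steps have close counterparts in the work of Palit and Yoshida~\cite{PY}: masking the sign of a violation with a shared random value, and bounding the distance by a second moment over one coordinate from each group.

\subsection{A search problem}

Fix $b\ge7$, and let $K=5b$ and $D=b+2Kb$. Write vectors in $\Z^D$ as $(t,\beta_1,\dots,\beta_K,\mu_1,\dots,\mu_K)$, with all blocks in $\Z^b$. Let $V\subseteq\{0,1\}^D$ be the set of binary vectors with $\mu_{j,i}=t_i\beta_{j,i}$ for all $j$ and $i$. On $V$, the exclusive or $t\oplus\beta_j=t+\beta_j-2\mu_j$ is a linear function.

Let $L$ range over the $D$ coordinates and the linear forms $t_i-\mu_{j,i}$, $\beta_{j,i}-\mu_{j,i}$ and $t_i+\beta_{j,i}-\mu_{j,i}$. Define
\[
\pi=\sum_LL(L-1),\qquad\pi^\circ=\sum_LL^2.
\]
On $\Z^D$, the polynomial $\pi$ is non-negative and vanishes exactly on $V$. Its quadratic part $\pi^\circ$ is positive definite.

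Draw independent uniformly random \emph{tables} $h_1,\dots,h_K\colon\{0,1\}^b\to\{0,1\}$. For $y\in\Z^D$, let $\bar y_j$ be the block of $y$ in position $\beta_j$, reduced modulo $2$, and put
\[
\eta(y)=\sum_jh_j(\bar y_j).
\]
For each \emph{address} $y\in\Z^D$, draw an independent uniform \emph{step} $\alpha^y\in V$, with blocks $t^y$ and $\beta^y_j$. Its \emph{targets} are the strings $\sigma^y_j=\bar y_j\oplus\beta_j^y$. Let $T^y=\{j:h_j(\sigma_j^y)=0\}$. For $\alpha\in V$, define
\[
r^y_j(\alpha)=\begin{cases}t\oplus\beta_j&\text{if }j\in T^y,\\ \beta_j&\text{otherwise.}\end{cases}
\]
The \emph{hint} of $y$ consists of $T^y$ and the string $r^y(\alpha^y)$.

The function $\alpha\mapsto(K+1)\|r^y(\alpha)-r^y(\alpha^y)\|_1$ is affine on $V$ and is determined by the hint. Write it as a constant minus $\ip{p_y}\alpha$, where $p_y\in\Z^D$ depends only on the hint. The constant equals $\ip{p_y}{\alpha^y}$, and $\eta(y+\alpha^y)=K-|T^y|$. So the number
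\[
\xi_y=\eta(y+\alpha^y)-\ip{p_y}{\alpha^y}
\]
is also determined by the hint. Call $y$ \emph{good} if $\alpha^y$ is the only minimizer of $\eta(y+\alpha)-\ip{p_y}\alpha$ on $V$, and \emph{bad} otherwise.

\begin{clm}\label{clm:min}
The minimum of $\eta(y+\alpha)-\ip{p_y}\alpha$ on $V$ is always $\xi_y$. Given the tables, the probability that $y$ is bad is a number $\varphi$ that does not depend on $y$, and $\E\varphi\le2^{-b}$.
\end{clm}

\begin{proof}
If $r^y(\alpha)\ne r^y(\alpha^y)$, the linear term exceeds its value at $\alpha^y$ by at least $K+1$, which outweighs any change in $\eta$. Otherwise $\alpha$ is determined by $\tau=t\oplus t^y$, the linear term is unchanged, and
\[
\eta(y+\alpha)=K-|T^y|+\sum_{j\in T^y}h_j(\sigma_j^y\oplus\tau).
\]
This proves the first statement. It also shows that $y$ is bad exactly when the last sum vanishes for some $\tau\ne0$. This event depends only on the tables and the targets, and the targets are uniform for every $y$.

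For a fixed $\tau\ne0$, the sum vanishes exactly when no $j$ has $h_j(\sigma^y_j)=0$ and $h_j(\sigma^y_j\oplus\tau)=1$. This has probability $(3/4)^{5b}<4^{-b}$. A union bound over $\tau$ finishes the proof.
\end{proof}

\subsection{Constructions}

Let $d_0=2D+2\le24b^2$. We first define a function $F$ on $\Z^{d_0}$, whose points we write as $(\rho,y,a)\in\Z^2\times\Z^D\times\Z^D$. Apply Lemma~\ref{lem:pack} with $k=3$ and a residue $\nu$ to be fixed later. We call a point a \emph{centre} if $\rho$ is a centre, and say that it has \emph{type $i$} if $\rho-e_i$ is a centre. For $\alpha\in V$, define
\[
s_1(\alpha)=(e_1,\alpha,\alpha),\qquad s_2(\alpha)=(e_2,-\alpha,0),\qquad s_3(\alpha)=(e_3,0,-\alpha).
\]
These vectors have entries in $\{0,\pm1\}$ and sum to zero. The \emph{partners} of a centre $c=(\rho,y,a)$ are the points $c_i=c+s_i(\alpha^y)$. The map $c\mapsto c_3$ is injective, because $c_3$ has the same address as $c$.

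We set $F=g_0+\delta g_1+\delta^2g_2+\delta^3g_3$, with the following layers.

\begin{enumerate}
\setcounter{enumi}{-1}
\item $g_0=\Phi(\rho)$.
\item $g_1=\pi_i(y,a)$ on points of type $i$, and $g_1=\frac13(\pi_1+\pi_2+\pi_3)(y,a)$ elsewhere, where
\begin{align*}
\pi_1(y,a)&=\pi(y)+\pi(a)+\pi^\circ(y-a),\\
\pi_2(y,a)&=\pi(-y)+\pi^\circ(a)+\pi(a-y),\\
\pi_3(y,a)&=\pi^\circ(y)+\pi(-a)+\pi(y-a).
\end{align*}
\item $g_2$ equals $\eta(y)$ on points of type $1$, $\ip{p_y}a$ on points of type $3$, $\frac13(\xi_y+\ip{p_y}a)$ on centres, and $0$ elsewhere.
\item On each point $x$ of type $3$, $g_3$ equals an independent uniform value $\zeta(x)\in[2^b]$. On a centre $c$ with a good address, it equals
\[
\tfrac13\zeta(c_3)\quad\text{in }\DY,\qquad\qquad\tfrac13\big((\zeta(c_3)+1)\bmod2^b\big)\quad\text{in }\DN.
\]
It is $0$ elsewhere.
\end{enumerate}

For each of $g_0$, $g_1$ and $g_2$, the value at a centre is the average of the values at its partners; the proof of the next claim exhibits affine functions that agree with these layers on all four points. Hence, in $\DN$, a centre $c$ with a good address and $\zeta(c_3)\ne2^b-1$ forms a violation with its partners.

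\begin{clm}\label{clm:adconvex}
On any fixed finite box, every $F\sim\DY$ is convex when $\delta$ is small.
\end{clm}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:stack} at a point $c=(\rho,y,a)$. Let $\ell_0$ be given by Lemma~\ref{lem:pack}. The polynomials $\pi_i$ have no constant term, and they share a positive definite quadratic part $G$.

Suppose first that $c$ is not a centre. Then $g_0>\ell_0$ except at the points with the same $\rho$. On these, $g_1$ is a strictly convex quadratic, so its tangent plane $\ell_1$ touches it only at $c$. We take $\ell_2$ and $\ell_3$ to be constant.

Now let $c$ be a centre and put $z=(y,a)$. Only the points whose first component lies in $\rho+P$ remain to be considered. An affine function of the first component can take arbitrary values at the three points $\rho+e_i$, and it takes their average at $\rho$.

Let $\ell_1$ have gradient $\nabla G(z)$ in the last two components and equal $\pi_i(z)$ at $(\rho+e_i,z)$. Since
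\[
\pi_i(z+v)=\pi_i(z)+\ip{\nabla G(z)}v+\pi_i(v),
\]
the difference $g_1-\ell_1$ equals $\pi_i(v)$ at $(\rho+e_i,z+v)$, and equals the average of the three values $\pi_i(v)$ at $(\rho,z+v)$. The polynomials $\pi_1,\pi_2,\pi_3$ are non-negative on integer vectors. They vanish exactly on the vectors $(\alpha,\alpha)$, $(-\alpha,0)$ and $(0,-\alpha)$, respectively, with $\alpha\in V$. So $g_1-\ell_1\ge0$, with equality exactly at $c$ and at the points $c+s_i(\alpha)$.

Let $\omega=(\mathbf1-2\alpha^y)/2D$ if $y$ is good, and $\omega=0$ otherwise. In the good case, $\ip\omega{\alpha-\alpha^y}=\|\alpha-\alpha^y\|_1/2D\le1/2$ for $\alpha\in V$. Let $\ell_2$ have gradient $0$ in the second component and $p_y+\omega$ in the third, and let it agree with $g_2$ at the three partners. Then
\[
\ell_2(c)=\tfrac13\big(\eta(y+\alpha^y)+0+\ip{p_y}{a-\alpha^y}\big)=g_2(c).
\]
At the points $c+s_1(\alpha)$, $c+s_2(\alpha)$ and $c+s_3(\alpha)$, the difference $g_2-\ell_2$ equals, respectively,
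\[
\big(\eta(y+\alpha)-\ip{p_y}\alpha-\xi_y\big)-\ip\omega{\alpha-\alpha^y},\qquad0,\qquad\ip\omega{\alpha-\alpha^y}.
\]
The term in brackets is a non-negative integer by Claim~\ref{clm:min}, and it is positive if $y$ is good and $\alpha\ne\alpha^y$. So all three differences are non-negative. If $y$ is good, then $c_3$ is the only point of type $3$ at which all the differences so far vanish.

If $y$ is good, let $\ell_3$ depend only on the first component, with values $0,0,\zeta(c_3)$ at $\rho+e_1,\rho+e_2,\rho+e_3$. It agrees with $g_3$ at $c$ and at all the remaining points. If $y$ is bad, take $\ell_3=0$, which works because $g_3\ge0=g_3(c)$.
\end{proof}

\subsection{From the lattice to the grid}

Let $w=\lceil2d_0/(n-2)\rceil$ and suppose that $d\ge wd_0$. Choose $d_0$ disjoint groups of $w$ coordinates each, and let $\Sigma x\in\Z^{d_0}$ be the vector of sums of $x$ over these groups. The hard function on $[n]^d$ is $f(x)=F(\Sigma x)$. Since $\Sigma$ is linear, Claim~\ref{clm:adconvex} shows that every $f\sim\DY$ is convex.

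Consider the following random point $x\in[n]^d$. In each group choose a uniformly random \emph{pivot} coordinate. Draw the pivots uniformly from $\{1,\dots,n-2\}$, and all other coordinates uniformly from $[n]$. For $s\in\{0,\pm1\}^{d_0}$, let $x\boxplus s\in[n]^d$ be obtained by adding each entry of $s$ to the pivot of the corresponding group. Then $\Sigma(x\boxplus s)=\Sigma x+s$. Fix $\nu$ so that $\Sigma x$ is a centre with probability at least $1/m_3=1/19$.

\begin{clm}\label{clm:adfar}
With probability at least $0.9$, a function $f\sim\DN$ has disjoint violations that cover at least a $10^{-7}$ fraction of $[n]^d$, each consisting of three points and their average.
\end{clm}

\begin{proof}
All densities and $L^2$ norms below are with respect to the uniform measure. Fix $s$. Within one group, the density of $x\boxplus s$ is proportional to the number of coordinates that lie in a certain set of $n-2$ values. Its second moment is $1+\frac2{w(n-2)}\le1+\frac1{d_0}$. The groups are independent, so the full density has squared norm at most $e$. By the Cauchy--Schwarz inequality, if $x'$ is an independent copy of $x$ with its own pivots, then
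\begin{equation}\label{eq:coll}
\Pr[x\boxplus s=x'\boxplus s']\le e\,n^{-d}\qquad\text{for all fixed }s,s'.
\end{equation}

Let $y$ be the address of $\Sigma x$. Put $x_0=x$ and $x_i=x\boxplus s_i(\alpha^y)$ for $i=1,2,3$. Let $\psi_i$ be the density of $x_i$ given the steps. Then $\|\psi_i\|^2$ is $n^d$ times the probability that two independent copies of $x_i$ coincide.

Average this probability over the steps, and split it according to whether the two copies have the same address. They use one uniform step in the first case and two independent uniform steps in the second. By~\eqref{eq:coll}, each case contributes at most $e\,n^{-d}$. Hence $\E\sum_{i=0}^3\|\psi_i\|^2\le7e<20$, and the sum is at most $400$ with probability at least $0.95$.

The set $\{x_0,x_1,x_2,x_3\}$ is a violation if $c=\Sigma x$ is a centre with a good address and $\zeta(c_3)\ne2^b-1$. For a fixed centre, the last two conditions fail with probability at most $2^{1-b}$. By Markov's inequality, with probability at least $1-2^{2-b}\ge0.96$ over $f$, the random set is a violation with probability at least $1/38$.

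Suppose that both events occur. Take a maximal family of disjoint violations of this form, and let its union $U$ have density $u$. Every violation of this form meets $U$, so
\[
\frac1{38}\le\sum_{i=0}^3\Pr[x_i\in U]\le\sqrt u\sum_{i=0}^3\|\psi_i\|\le40\sqrt u.
\]
It follows that $u>10^{-7}$.
\end{proof}

\subsection{Indistinguishability}

\begin{clm}\label{clm:adind}
The acceptance probabilities of a deterministic adaptive $q$-query algorithm on $\DY$ and $\DN$ differ by at most $34\,b\,q^2\,2^{-b}$.
\end{clm}

\begin{proof}
We let the algorithm query $\Z^{d_0}$ directly. On the query $(\rho,y,a)$ we return the hint of $y$, the table entries $h_j(\bar y_j)$, and the value of $g_3$. These data determine the value of $F$. We show that under either distribution the transcript is within total variation distance $17bq^22^{-b}$ of the transcript in one ideal game.

First, define $g_3$ at all centres by the formula for good addresses. This changes nothing unless a bad address is queried. When an address is queried for the first time, its step is independent of the tables and of the earlier answers. By Claim~\ref{clm:min}, the change costs at most $q\,2^{-b}$.

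We can run the resulting experiment lazily, drawing each step, table entry, and value of $\zeta$ when it is first needed. The \emph{ideal game} is the same lazy process with two changes.
\begin{itemize}
\item For a new address $y$, the set $T^y$ is drawn uniformly, independently of everything else. For $j\notin T^y$ we record $h_j(\sigma_j^y)=1$, overwriting any earlier entry. For $j\in T^y$ we record nothing.
\item Every newly queried centre receives its own uniform value from $[2^b]$, divided by $3$.
\end{itemize}
The ideal game is the same for $\DY$ and $\DN$. Since distinct centres have distinct partners of type $3$, it can be coupled with either real experiment until one of the following events occurs.
\begin{enumerate}
\item For some $j$, the target $\sigma_j^y$ of a new address equals an earlier target $\sigma^{y'}_j$ or an earlier string $\bar y'_j$.
\item For some queried addresses $y,y'$ and some $j\in T^y$, we have $\bar y'_j=\sigma_j^y$.
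\item A centre and its partner of type $3$ are both queried.
\end{enumerate}

We bound the probabilities of these events in the ideal game. The targets of a new address are uniform, so the first event has probability at most $2Kq^22^{-b}$.

For the other two, note that the transcript depends on the steps only through the hints, since each recorded target equals $\bar y_j\oplus r_j^y(\alpha^y)$. The hint of $y$ is independent of $t^y$, because $T^y$ is now independent of $\alpha^y$ and the blocks $\beta^y_j$ are uniform. So, given the whole transcript, $t^y$ is uniform for each queried address $y$.

For $j\in T^y$ we have $\sigma_j^y=\bar y_j\oplus r_j^y(\alpha^y)\oplus t^y$. Hence the second event has probability at most $Kq^22^{-b}$. A given centre $(\rho,y,a)$ and a given point $(\rho+e_3,y,a')$ are partners only if $a-a'=\alpha^y$, which specifies $t^y$. So the third event has probability at most $q^22^{-b}$.

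The total cost is at most $(3K+2)q^22^{-b}\le17bq^22^{-b}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ad}}

Let $\gamma=(1-\eps)/2$, and let $j_0$ be given by Lemma~\ref{lem:prod} for $k=3$ and $\gamma$. Choose $J$ so that a binomial variable with parameters $J$ and $10^{-7}$ is below $j_0$ with probability at most $\gamma$. Put $d'=\lfloor d/J\rfloor$, and let $b$ be the largest integer with
\[
24b^2\le\min\big\{d'/2,\ \sqrt{nd'/12}\big\}.
\]
Then $b=\Omega(\min\{\sqrt d,(nd)^{1/4}\})$, with a constant that depends only on $\eps$, and $b\ge7$ for large $d$. Also $wd_0\le d_0+6d_0^2/n\le d'$, so the construction applies to $[n]^{d'}$.

Given $f$ on $[n]^{d'}$, define $f^*(x_1,\dots,x_J)=\sum_if(x_i)$ on $[n]^d$, ignoring any remaining coordinates. If $f$ is convex, then so is $f^*$.

Suppose instead that $f$ satisfies the conclusion of Claim~\ref{clm:adfar}. Partition $[n]^{d'}$ into its disjoint violations and single points, and take the product partition of $[n]^d$, with the ignored coordinates split into single points. All but a $\gamma$ fraction of the grid lies in parts that have at least $j_0$ violations among their factors. By Lemma~\ref{lem:prod}, a convex function agrees with $f^*$ on less than a $\gamma$ fraction of each such part. So $f^*$ is $\eps$-far from convex.

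A query to $f^*$ can be answered with $J$ queries to $f$. By Claim~\ref{clm:adind} and Lemma~\ref{lem:yao}, an $\eps$-tester with $q$ queries must satisfy $34b(Jq)^22^{-b}>0.2$. Hence $q=2^{\Omega(b)}$. \qed

\end{document}
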